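# A short proof of the aggregation theorem for BSDEs with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Possamaï, Rodrigues and Saplaouras proved that the value processes of a control problem for semimartingale BSDEs with jumps, posed under mutually singular laws, are represented by a single càdlàg nonlinear supermartingale. We give a short proof. Measurability follows by projecting a Borel set of solutions. Path regularity follows from Doob's upcrossing argument with a square-root error term. We use neither a comparison theorem nor a change of measure, so the structural assumptions made for those tools can be dropped.

## 1. Introduction

Let $\mathfrak P_0$ be a family of semimartingale laws on Skorokhod space, and let $Y^P$ solve a backward stochastic differential equation (BSDE) under $P$. The aggregation problem asks for one càdlàg process $V$ such that, under every $P\in\mathfrak P_0$, $V_t$ is the essential supremum of $Y^{\bar P}_t$ over the laws $\bar P$ that agree with $P$ on $\mathcal F_{t+}$.

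**Known results.** For a zero generator, see Nutz–Soner [NS], Nutz–van Handel [NvH] and El Karoui–Tan [ET]. Nonzero generators were treated for continuous processes by Soner–Touzi–Zhang [STZ] and Possamaï–Tan–Zhou [PTZ]. The Brownian–Poisson setting was treated by Kazi-Tani–Possamaï–Zhou [KPZ] and Denis–Matoussi–Zhou [DMZ]. The general theorem is due to Possamaï, Rodrigues and Saplaouras [PRS, Theorems 3.1 and 3.5]. To my knowledge, theirs is the only proof in this generality.

For measurability, [PRS] constructs martingale representations measurably in the law and follows them through a Picard iteration. It also proves that both stochastic integrals commute with conditioning. For regularity, it proves a comparison theorem and a pathwise dynamic programming principle. It then linearises and changes measure to obtain a nonlinear downcrossing estimate, in the line of [CP, BPT]. Stability under changes of horizon and a nonlinear optional sampling argument finish the proof.

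**What is new.** We replace these steps by two observations.

1. Being a solution can be expressed by countably many conditions that contain no stochastic integral. These conditions are Borel and survive conditioning. The value is therefore upper semianalytic by projection, and no solution has to be chosen measurably.
2. At stopping times with finitely many values, the expectation of the value function decreases up to a square-root error. The errors over $N$ upcrossings add up to $O(\sqrt N)$, which is enough for Doob's argument. The same estimate gives the aggregation formula and leads to the nonlinear supermartingale property.

The resulting theorem is also stronger. All four parts of [PRS, Assumption 3.3] are removed. The integrability condition $\phi<\infty$ matters only for the estimate in which $\phi$ appears. The aggregation formula holds at all stopping times. No result of [PRS] is used.

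**Borrowed ideas.** Deducing measurability from uniqueness and a Borel graph is classical for martingale problems [SV, Exercise 6.7.4]. Deducing path regularity from expectations at stopping times underlies amart theory [ES] and [DM, VI.48]. The selection step is that of [NvH]. The weighted contraction in Section 3 is a short version of the one in [PR].

## 2. Setting and statement

### Notation

Let $\Omega$ be the Polish space of càdlàg paths $[0,\infty)\to\mathbb R^d$ starting at $0$. Write $X$ for the canonical process, $\mu$ for its jump measure and $\mathbb F=(\mathcal F_t)$ for the raw filtration, with $\mathcal F=\mathcal F_\infty$. Let $\mathcal P$ be the predictable $\sigma$-field and $\tilde{\mathcal P}=\mathcal P\otimes\mathcal B(\mathbb R^d)$. The $\sigma$-fields $\mathcal F_t,\mathcal P,\tilde{\mathcal P}$ are countably generated.

Martingales, stopping times and progressive processes refer to $\mathbb F_+$ unless stated otherwise. We write $\mathbb D$ for the nonnegative dyadic numbers and $\int_s^t$ for $\int_{(s,t]}$. We put $0\cdot\infty=0$ and $\sup\emptyset=-\infty$.

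Let $\vartheta_s\omega=\omega_{s+\cdot}-\omega_s$. Let $\omega\otimes_s\tilde\omega$ follow $\omega$ up to time $s$ and then have increments $\tilde\omega$. Write $P^{s,\omega}$ for the regular conditional law of $\vartheta_s$ given $\mathcal F_s$, so that
$$E^{P^{s,\omega}}[\zeta(\omega\otimes_s\cdot)]=E^P[\zeta\mid\mathcal F_s](\omega)\quad\text{for $P$-a.e. }\omega. \tag{1}$$
For an $\mathcal F_s$-measurable stochastic kernel $Q$, let $P\otimes_sQ$ be the law of $\omega\otimes_s\tilde\omega$ under $P(d\omega)Q(\omega,d\tilde\omega)$. It agrees with $P$ on $\mathcal F_s$ and has conditional laws $Q$.

### Data

We are given:

- a predictable, right-continuous, nondecreasing real process $C$ with $C_0=0$;
- an $\mathbb F$-stopping time $T\le\infty$ and a real $\mathcal F_T$-measurable variable $\xi$;
- a predictable process $\alpha>0$ such that $A_t=\int_0^{t\wedge T}\alpha^2\,dC$ is finite for $t<\infty$;
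- constants $\beta>0$ and $\Phi\ge0$ with $\Delta A\le\Phi$.

The weight $e=\mathcal E(\beta A)$ solves $de=\beta e_-\,dA$ with $e_0=1$. Setting $\lambda=\sqrt{1+\beta\Phi}$, we have $e\le\lambda^2e_-$.

The generator $f(t,\omega,y,\mathrm y,z,u,b,a,K)$ is defined for $y,\mathrm y\in\mathbb R$, $z\in\mathbb R^d$, Lévy triplets $(b,a,K)$ and $u\in L^2(K)$. Only arguments with $0<t\le T(\omega)$ and $K(\mathbb R^d)\Delta C_t(\omega)\le1$ matter, because the second inequality holds almost everywhere along the characteristics of a semimartingale. We set $f=0$ elsewhere. Where the second inequality holds, put
$$\hat u=\Delta C_t\int u\,dK,\qquad |u|_*^2=\int u^2\,dK-\Delta C_t\Big(\int u\,dK\Big)^2,$$
with $|u|_*=\infty$ if $u\notin L^2(K)$. Where it fails, put $\hat u=|u|_*=0$.

For each $(s,\omega)$ we are given a set $\mathfrak P(s,\omega)=\mathfrak P(s,\omega_{\cdot\wedge s})$ of semimartingale laws. Their characteristics are absolutely continuous with respect to $C^{s,\omega}=C_{s+\cdot}(\omega\otimes_s\cdot)-C_s(\omega)$. Put
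$$\mathfrak P_0=\mathfrak P(0,\omega)\ne\emptyset,\qquad\Theta_s=\{(\omega,P):P\in\mathfrak P(s,\omega)\}.$$

As in [PRS], the hypotheses refer to fixed versions $(b^\theta,a^\theta,K^\theta)$, $\theta\in\Theta_s$, of the differential characteristics. They are Borel in $(\theta,\tilde\omega,r)$ and progressive for each $\theta$. Any such choice will do; one is described after (Q4) below.

*Problem $\theta=(\omega,P)\in\Theta_s$* is the BSDE under $P$ with data
$$\xi(\omega\otimes_s\cdot),\qquad(T(\omega\otimes_s\cdot)-s)^+,\qquad C^{s,\omega},\qquad\alpha_{s+\cdot}(\omega\otimes_s\cdot),$$
and generator
$$f^\theta_r(\tilde\omega,\cdot)=f\big(s+r,\omega\otimes_s\tilde\omega,\,\cdot\,,b^\theta_r(\tilde\omega),a^\theta_r(\tilde\omega),K^\theta_r(\tilde\omega)\big).$$
Its weight is $e_{s+\cdot}(\omega\otimes_s\cdot)/e_s(\omega)$. Within one problem we again write $\xi,T,C,\alpha,A,e,f$ for its data. For $s=0$ we write $P$ in place of $\theta$.

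### Hypotheses

The following are assumed for every $s\ge0$.

**(A1)** $\Theta_s$ is analytic.

**(A2)** If $P\in\mathfrak P_0$, then $P^{s,\omega}\in\mathfrak P(s,\omega)$ for $P$-a.e. $\omega$.

**(A3)** If $P\in\mathfrak P_0$ and $Q$ is an $\mathcal F_s$-measurable kernel with $Q(\omega)\in\mathfrak P(s,\omega)$ for $P$-a.e. $\omega$, then $P\otimes_sQ\in\mathfrak P_0$.

**(A4)** Increments of $f$ in $(y,\mathrm y,z,u)$ satisfy
$$|\delta f|^2\le\alpha^4(|\delta y|^2+|\delta\mathrm y|^2)+\alpha^2(\delta z^\top a\,\delta z+|\delta u|_*^2).$$

**(A5)** For each $u\in C_c(\mathbb R^d\setminus\{0\})$, the function $f^\theta_r(\tilde\omega,y,\mathrm y,z,u)$ is jointly Borel in its other arguments, including $\theta$. It is progressive for fixed $(\theta,y,\mathrm y,z)$.

**(A6)** For every $\theta\in\Theta_s$, the quantity
$$I_s(\theta)=E^P\Big[e_T\xi^2+\int_0^Te\,|f(0)|^2\alpha^{-2}\,dC\Big],$$
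computed in problem $\theta$, is finite. Moreover $\sup_{P\in\mathfrak P_0}I_0(P)<\infty$.

**(A7)** $\displaystyle\kappa:=\frac{(\lambda+1)^2}{\beta^2}+\frac{(\lambda+1)^2+1}{\beta}<1$.

These hypotheses follow from [PRS, Assumptions 2.8 and 2.11]. For (A5), apply the measurability assumption there to $u1_{\{K(\mathbb R^d)\Delta C\le1\}}$. For (A7), the constant assumed there to be less than $1$ is
$$\widetilde M_1^\Phi(\beta)=\frac{4\lambda^2}{\beta^2}+\frac1\beta+\max\Big\{1,\frac{\lambda^2}\beta\Big\}\frac{(\lambda+1)^2+1}\beta\ \ge\ \kappa .$$
The remaining implications are immediate.

Fix a sequence $(u_j)$ in $C_c(\mathbb R^d\setminus\{0\})$ that is dense in $L^2(K)$ for every Lévy measure $K$. By (A4),
$$f(y,\mathrm y,z,u)=\inf_j\{f(y,\mathrm y,z,u_j)+\alpha|u-u_j|_*\}. \tag{2}$$
Hence substituting jointly measurable arguments into $f^\theta$ preserves joint measurability. The same is true for progressive measurability.

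### Results quoted

Besides textbook stochastic calculus, we use the following facts.

**(Q1) Orthogonal decomposition** ([JS, III.4.24], [PR, Proposition 2.6]). A square-integrable martingale decomposes uniquely as
$$M=M_0+Z\cdot X^c+U*\tilde\mu+N.$$
Here $\tilde\mu$ is the compensated jump measure, $Z$ and $U$ are predictable, and $E\int(Z^\top aZ+|U|_*^2)\,dC<\infty$. The martingale $N$ satisfies $\langle N,X^c\rangle=0$ and
$$E\int W\,\Delta N\,d\mu=0\quad\text{for every $\tilde{\mathcal P}$-measurable $W$ with $\textstyle\int|W|\,d\mu$ bounded.} \tag{3}$$
Also $d\langle M\rangle=(Z^\top aZ+|U|_*^2)\,dC+d\langle N\rangle$. We call $(Z,U)$ the *integrands* of $M$.

**(Q2) Conditioned laws** ([NN2, Theorem 3.1]). If $P$ is a semimartingale law, so is $P^{s,\omega}$ for $P$-a.e. $\omega$. Its characteristics are the increments after $s$ of those of $P$, evaluated at $\omega\otimes_s\cdot$.

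**(Q3) Selection** ([BS, Propositions 7.47 and 7.50]). Let $v$ be a real function on an analytic subset of a product of two Polish spaces. Suppose that $v$ is upper semianalytic, meaning that every set $\{v>c\}$ is analytic. Then $v^*(x)=\sup_yv(x,y)$ is upper semianalytic, hence universally measurable. For every $n\ge1$ there is a universally measurable selector $y_n$, defined where the section is nonempty, with $v(x,y_n(x))\ge v^*(x)\wedge n-1/n$.

**(Q4) Parameters** (see [NN1, Lemma 3.1]). Integrating a jointly measurable function against a measurable family of probability laws preserves measurability. So does conditioning on a countably generated $\sigma$-field: use the version $\limsup_n\sum_{G\in\pi_n}1_GE^P[\zeta1_G]/P(G)$, where $\pi_n$ are refining finite partitions that generate it.

To obtain versions $(b^\theta,a^\theta,K^\theta)$ as above, start from characteristics that are Borel in $(P,\tilde\omega,r)$ [NN1, Theorem 2.5] and differentiate them pathwise with respect to $C^{s,\omega}$. To make the result predictable, identify the space of Lévy triplets with $[0,1]$ by a Borel isomorphism. Then apply the formula in (Q4) to $\mathcal P$ and the finite measure $P\otimes(1+C^{s,\omega})^{-2}dC^{s,\omega}$.

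### The theorem

Let $\rho\le T$ be a stopping time and let $\eta$ be $\mathcal F_{\rho+}$-measurable with $E[e_\rho\eta^2]<\infty$. A *solution* with horizon $\rho$ and terminal value $\eta$ is an adapted, a.s. càdlàg process satisfying
$$Y_t=\eta+\int_{t\wedge\rho}^\rho f(Y,Y_-,Z,U)\,dC-(M_\rho-M_{t\wedge\rho}).$$
Here $M$ is a square-integrable martingale with integrands $(Z,U)$. We require the *driver* $h=\alpha^{-2}f(Y,Y_-,Z,U)$ to satisfy $E\int_0^\rho eh^2\,dA<\infty$. By (A4) and Lemma 1 below, this is the weighted solution class of [PR, PRS]. Lemma 2 gives existence and uniqueness.

For $P\in\mathfrak P_0$, denote the solution by $\mathcal Y^P(\rho,\eta)$ and put $Y^P=\mathcal Y^P(T,\xi)$. With $Y^\theta$ the solution of problem $\theta=(\omega,P)\in\Theta_s$, define
$$v_s(\theta)=E^P[Y_0^\theta],\qquad\hat Y_s(\omega)=\sup_{P\in\mathfrak P(s,\omega)}v_s(\omega,P).$$

Let $\mathcal F_t^*$ be the universal completion of $\mathcal F_t$. Let $\mathcal G_t$ be generated by $\mathcal F_t^*$ and the *polar* sets, that is, the sets that are null under every $P\in\mathfrak P_0$. Write $\mathfrak P_0(\mathcal H,P)=\{\bar P\in\mathfrak P_0:\bar P=P\text{ on }\mathcal H\}$. Essential suprema over this set are taken under $P$. Finally, put
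$$R_s^P=\operatorname*{ess\,sup}_{\bar P\in\mathfrak P_0(\mathcal F_s,P)}E^{\bar P}\Big[e_T\xi^2+\int_s^Te\,\frac{|f^{\bar P}(0)|^2}{\alpha^2}\,dC\,\Big|\,\mathcal F_s\Big],\qquad\phi=\sup_{P\in\mathfrak P_0}E^P\Big[\sup_{s\in\mathbb D}R_s^P\Big].$$

**Theorem.** *Assume (A1)–(A7).*

**(a)** *$\hat Y_s$ is upper semianalytic and $\mathcal F_s^*$-measurable. If $T(\omega)\le s$ and $\mathfrak P(s,\omega)\ne\emptyset$, then $\hat Y_s(\omega)=\xi(\omega)$. For $P\in\mathfrak P_0$,*
$$\hat Y_s=\operatorname*{ess\,sup}_{\bar P\in\mathfrak P_0(\mathcal F_s,P)}E^{\bar P}[Y_s^{\bar P}\mid\mathcal F_s]\quad P\text{-a.s.}$$

**(b)** *There is a real, càdlàg, $\mathbb G_+$-adapted process $(V_t)_{t\in[0,\infty]}$ with $V=V_{\cdot\wedge T}$ and $V_T=\xi$ identically. Outside a polar set, $V_t=\lim_{\mathbb D\ni s\downarrow\downarrow t}\hat Y_s$ for all $t<\infty$.*

**(c)** *For $P\in\mathfrak P_0$ and every stopping time $\tau\le\infty$,*
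$$V_\tau=\operatorname*{ess\,sup}_{\bar P\in\mathfrak P_0(\mathcal F_{\tau+},P)}Y_\tau^{\bar P}\quad P\text{-a.s.}$$
*For deterministic $t$, we have $\mathfrak P_0(\mathcal F_{t+},P)=\mathfrak P_0(\mathcal G_{t+},P)$.*

**(d)** *For a constant $c(\beta,\Phi)<\infty$,*
$$\sup_{P\in\mathfrak P_0}E^P\Big[\sup_{s\in\mathbb D}e_s\hat Y_s^2\Big]+\sup_{P\in\mathfrak P_0}E^P\Big[\sup_{t\le T}e_tV_t^2\Big]\le c(\beta,\Phi)\,\phi.$$

**(e)** *For $P\in\mathfrak P_0$ and $\mathbb G_+$-stopping times $\sigma,\tau$, we have $E^P[e_{\tau\wedge T}V_{\tau\wedge T}^2]<\infty$ and*
$$V_{\sigma\wedge\tau\wedge T}\ge\mathcal Y^P_{\sigma\wedge\tau\wedge T}(\tau\wedge T,V_{\tau\wedge T})\quad P\text{-a.s.}$$

Part (a) is Theorem 3.1 of [PRS], and (b)–(e) contain their Theorem 3.5.

One clause of Theorem 3.1 needs a proviso. It states that $\hat Y_s(\omega)=\hat Y_{s\wedge T(\omega)}(\omega)$ for all $\omega$. This follows from (a) when the two sets of laws involved are nonempty, as the proof in [PRS] tacitly assumes. Otherwise it can fail. For example, take $T=0$, with $\mathfrak P(s,\omega)=\{\delta_0\}$ if $\omega$ vanishes on $[0,s]$ and $\mathfrak P(s,\omega)=\emptyset$ otherwise.

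## 3. Estimates under one measure

Fix a problem and a horizon $\rho$, and stop $A$ and $e$ at $\rho$. Put
$$\|h\|^2=E\int_0^\infty eh^2\,dA,\qquad\|\eta\|_\rho^2=E[e_\rho\eta^2].$$
Let $\mathbb H$ be the Hilbert space of progressive $h$ with $\|h\|<\infty$. Since $d(1/e)=-\beta e^{-1}dA$, the Cauchy–Schwarz inequality gives
$$\Big(\int_\sigma^\tau|h|\,dA\Big)^2\le\frac1\beta\Big(\frac1{e_\sigma}-\frac1{e_\tau}\Big)\int_\sigma^\tau eh^2\,dA\qquad(\sigma\le\tau). \tag{4}$$

For $h\in\mathbb H$ and $\|\eta\|_\rho<\infty$, define
$$M_t=E\Big[\eta+\int_0^\infty h\,dA\,\Big|\,\mathcal F_{t+}\Big],\qquad Y=M-\int_0^\cdot h\,dA. \tag{5}$$
By (4) and Doob's inequality, $\sup|Y|\in L^2$. For every stopping time $\sigma$, (4) also gives
$$E[e_\sigma Y_\sigma^2]\le2\|\eta\|_\rho^2+\frac2\beta E\int_\sigma^\infty eh^2\,dA. \tag{6}$$

**Lemma 1.** *With $L^2=\|h\|^2+2\beta\|\eta\|_\rho^2$,*
$$\|Y\|^2+\|Y_-\|^2+E\int e\,d\langle M\rangle\le\kappa L^2.$$

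*Proof.* Integration by parts gives
$$d(Y^2)=2Y_-\,dM+d[M]-(2Y+h\Delta A)h\,dA$$
and
$$d(eY^2)=e_-\,d(Y^2)+\beta e_-Y^2\,dA=e\,d(Y^2)+\beta e_-Y_-^2\,dA.$$
Integrate each of the last two expressions up to $\tau_n=n\wedge\inf\{t:A_t\ge n\}$ and take expectations. The weight $e$ is bounded up to $\tau_n$, so the martingale terms vanish. By (6), $\limsup_nE[e_{\tau_n}Y_{\tau_n}^2]\le2\|\eta\|_\rho^2$.

In the first expression, use
$$\beta(\beta Y^2-2Yh-h^2\Delta A)=(\beta Y-h)^2-(1+\beta\Delta A)h^2.$$
This yields $E\int e_-(\beta Y-h)^2\,dA\le L^2$. Hence $\|\beta Y-h\|\le\lambda L$ and $\|Y\|\le(\lambda+1)L/\beta$.

The second expression now yields
$$E\int e\,d[M]+\beta E\int e_-Y_-^2\,dA\le2\|\eta\|_\rho^2+2\|Y\|\|h\|+\Phi\|h\|^2\le\frac{(\lambda+1)^2+1}\beta L^2.$$
By (A7), $\beta\ge\lambda^2$, so $\beta e_-\ge e$. Since $e$ is predictable, $[M]$ may be replaced by $\langle M\rangle$. Adding the bound on $\|Y\|^2$ completes the proof. ∎

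**Lemma 2.** *The BSDE has a unique solution. There is $c_0=c_0(\beta,\Phi)$ such that, for every stopping time $\sigma$,*
$$\|h\|^2+E[e_\sigma Y_\sigma^2]\le c_0\big(\|\eta\|_\rho^2+\|\alpha^{-2}f(0)\|^2\big).$$
*If $Y'$ is the solution with terminal value $\eta'$, then $E|Y_\sigma-Y'_\sigma|^2\le c_0\|\eta-\eta'\|_\rho^2$.*

*Proof.* Given $h\in\mathbb H$, take $Y,M$ from (5) and let $(Z,U)$ be the integrands of $M$. Put $\Psi_\eta(h)=\alpha^{-2}f(Y,Y_-,Z,U)$. The drivers of solutions are exactly the fixed points of $\Psi_\eta$. By (A4), (Q1) and Lemma 1,
$$\|\Psi_\eta(h)-\Psi_{\eta'}(h')\|^2\le\kappa\big(\|h-h'\|^2+2\beta\|\eta-\eta'\|_\rho^2\big).$$
Also $\Psi_0(0)=\alpha^{-2}f(0)\in\mathbb H$. So $\Psi_\eta$ is a contraction of $\mathbb H$. Comparing its fixed point with $\Psi_0(0)$ bounds $\|h\|$, and comparing two fixed points bounds $\|h-h'\|$. Now apply (6). ∎

## 4. Measurability and conditioning

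### Certificates

Let $S_r=\sum_{t<r}1\wedge|\Delta X_t|^2$ and $w_r(x)=(1\wedge|x|^2)(2+S_r)^{-2}$. This function is $\tilde{\mathcal P}$-measurable, and
$$\int w\,d\mu\le\int_0^\infty(1+x)^{-2}dx=1.$$
Under a semimartingale law, $w>0$ holds $P\otimes\mu$-a.e. Let $\mathcal W$ consist of the functions $w1_B$, where $B$ runs through a countable algebra generating $\tilde{\mathcal P}$. By a monotone class argument, it suffices to test (3) on $\mathcal W$.

Fix a problem $\theta$. For a measurable process $h$ with $\|h\|<\infty$, not necessarily adapted, define
$$H_t=\xi+\int_t^\infty h\,dA,\qquad Y_t=\limsup_nE[H_{t_n}\mid\mathcal F_{t_n}],\qquad M=Y+\int_0^\cdot h\,dA, \tag{7}$$
where $t_n=2^{-n}(\lfloor2^nt\rfloor+1)$. The family $(E[H_q\mid\mathcal F_q])_{q\in\mathbb D}$ is a difference of two nonnegative supermartingales. Hence $Y$ is a.s. càdlàg, and $Y_t=E[H_t\mid\mathcal F_{t+}]$. For progressive $h$, (7) agrees with (5).

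Let $Z$ be $\mathcal P$-measurable and $U$ be $\tilde{\mathcal P}$-measurable. Call $(h,Z,U)$ a *certificate* for $\theta$ if the following four conditions hold.

**(C1)** $\|h\|^2+E\int(Z^\top aZ+|U|_*^2)\,dC<\infty$.

**(C2)** $\alpha^2h=f(Y,Y_-,Z,U)$ holds $P\otimes dA$-a.e.

**(C3)** For every $q\in\mathbb D$, in probability as $n\to\infty$,
$$\sum_{k<2^nq}(M_{(k+1)2^{-n}}-M_{k2^{-n}})(X_{(k+1)2^{-n}}-X_{k2^{-n}})\longrightarrow\int_0^qaZ\,dC+\sum_{r\le q}\Delta M_r\Delta X_r.$$

**(C4)** $E\int W(\Delta M-U+\hat U)\,d\mu=0$ for every $W\in\mathcal W$.

**Lemma 3.** *Up to null sets, the certificates are exactly the triples formed by the driver and the integrands of the solution. In particular, every certificate satisfies $Y=Y^\theta$ and $v_s(\theta)=E[H_0]$.*

*Proof.* Under (C1) and (C2), $h$ is a.e. equal to an element of $\mathbb H$. So $M$ is the square-integrable martingale in (5). Put $N=M-M_0-Z\cdot X^c-U*\tilde\mu$.

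The sums in (C3) converge to $[M,X]_q$, so (C3) says that $\langle N,X^c\rangle=0$. We have $\Delta N=\Delta M-U+\hat U$ a.e. for $P\otimes\mu$, so (C4) is (3). By (Q1), these two conditions say exactly that $(Z,U)$ are the integrands of $M$. Then (C2) is the fixed point equation of Lemma 2. ∎

**Proposition 4.** *$v_s$ is upper semianalytic on $\Theta_s$.*

*Proof.* For a countably generated $\sigma$-field, list as $(\varphi_j)$ the rational simple functions over a countable generating algebra. For $\gamma\in\mathbb N^{\mathbb N}$, let $\varphi^\gamma=\lim_n\varphi_{\gamma(n)}$ where a finite limit exists, and $\varphi^\gamma=0$ elsewhere. This family is jointly measurable. For any $\sigma$-finite measure, every real measurable function is a.e. equal to some $\varphi^\gamma$.

Apply this to $h$, to the coordinates of $Z$, and to $U$. We obtain a jointly measurable family $(h^\gamma,Z^\gamma,U^\gamma)$, indexed by the Polish space $\Gamma=(\mathbb N^{\mathbb N})^{d+2}$ and independent of $\theta$. It contains a certificate for every $\theta$. Indeed, $h$ and $Z$ matter only up to $P\otimes dC$-null sets, and $U$ only up to $P\otimes dC\otimes K$-null sets. These measures are $\sigma$-finite on $\mathcal P$ and $\tilde{\mathcal P}$ respectively.

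By (Q4), the processes in (7) are jointly measurable in $(\theta,\gamma,\tilde\omega,t)$, if undefined expressions are given the value $0$. So are their left limits, computed along $t-1/n$. By (2), so is $f^\theta(Y,Y_-,Z^\gamma,U^\gamma)$.

Each of (C1)–(C4) says that countably many expectations of jointly measurable functions are finite, vanish, or tend to zero. For (C3), apply $1\wedge|\cdot|$ to the difference of the two sides. Hence
$$\Sigma=\{(\theta,\gamma):(h^\gamma,Z^\gamma,U^\gamma)\text{ is a certificate for }\theta\}$$
is relatively Borel in $\Theta_s\times\Gamma$, and so analytic by (A1). By Lemma 3, $\{v_s>c\}$ is the projection of the analytic set $\Sigma\cap\{E^P[H_0]>c\}$. It is therefore analytic. ∎

For $P\in\mathfrak P_0$, write $y_s^P=E^P[Y_s^P\mid\mathcal F_s]$.

**Proposition 5.** *For $P\in\mathfrak P_0$, we have $y_s^P(\omega)=v_s(\omega,P^{s,\omega})$ for $P$-a.e. $\omega$.*

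*Proof.* Take a certificate $(h,Z,U)$ for $P$, with processes $H,Y,M$. Let a prime denote the shift, as in $h'_r=h_{s+r}(\omega\otimes_s\cdot)$. By (A2), $(\omega,P^{s,\omega})\in\Theta_s$ for a.e. $\omega$. We show that $(h',Z',U')$ is a certificate for this problem, for a.e. $\omega$.

By (Q2), its differential characteristics are $(b',a',K')$ almost everywhere. By (1), a $P$-a.s. statement holds $P^{s,\omega}$-a.s. after shifting, for a.e. $\omega$. We use this only countably many times. Condition (C1) follows directly from (1).

*The process $Y'$.* Let $q\in\mathbb D$ and $\zeta=E^P[H_{s+q}\mid\mathcal F_{s+q}]$. For $G$ in a countable algebra generating $\mathcal F_q$,
$$E^P[(H_{s+q}-\zeta)1_G(\vartheta_s)\mid\mathcal F_s]=0.$$
By (1), the $\mathcal F_q$-measurable variable $\zeta(\omega\otimes_s\cdot)$ equals $E^{P^{s,\omega}}[H'_q\mid\mathcal F_q]$. Taking right limits in $q$ shows that $Y'$ is the process attached to $h'$ by (7). The corresponding process $Y'+\int_0^\cdot h'\,dA'$ has the same increments as $M'$. Condition (C2) is now the shift of an almost sure statement.

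*Condition (C3).* Under $P$, consider the Riemann sums over $[s,s+q]$ on the grids $s+2^{-n}\mathbb N$. A subsequence converges a.s. to
$$[M,X]_{s+q}-[M,X]_s=\int_s^{s+q}aZ\,dC+\sum_{s<r\le s+q}\Delta M_r\Delta X_r.$$
After shifting, (C3) holds along this subsequence. By (C1) and (C2), $Y'+\int_0^\cdot h'\,dA'$ is a $P^{s,\omega}$-martingale. So the whole sequence converges in probability, necessarily to the same limit.

*Condition (C4).* For $W\in\mathcal W$, put $\bar W_r(\omega,x)=1_{\{r>s\}}W_{r-s}(\vartheta_s\omega,x)$. For every $G\in\mathcal F_s$, the function $1_G\bar W$ is admissible in (3). Therefore
$$E^P\Big[\int\bar W(\Delta M-U+\hat U)\,d\mu\,\Big|\,\mathcal F_s\Big]=0.$$
By (1), this is (C4) for the shifted triple.

Lemma 3 and (1) now give $v_s(\omega,P^{s,\omega})=E^P[H_s\mid\mathcal F_s](\omega)=y_s^P(\omega)$. ∎

An $\mathcal F_s^*$-measurable variable has an $\mathcal F_s$-measurable version under $(P+\bar P)/2$. Hence almost sure relations between such variables pass from $\bar P$ to $P$ when the two laws agree on $\mathcal F_s$. We use this freely.

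### Proof of (a)

By Proposition 4 and (Q3), $\hat Y_s$ is upper semianalytic. It depends on $\omega$ only through $\omega_{\cdot\wedge s}$, so it is $\mathcal F_s^*$-measurable. If $T(\omega)\le s$, every problem $(\omega,P)$ has horizon $0$ and constant terminal value $\xi(\omega)$. This gives the second assertion.

By Proposition 5 and (A2),
$$y_s^{\bar P}\le\hat Y_s\quad\bar P\text{-a.s., for every }\bar P\in\mathfrak P_0. \tag{8}$$

Now fix $P\in\mathfrak P_0$. Compose the $n$-th selector of (Q3) with $\omega\mapsto\omega_{\cdot\wedge s}$. By (A2), the result is defined $P$-a.s. Let $Q_n$ be an $\mathcal F_s$-measurable $P$-version of it. By (A3), $P_n=P\otimes_sQ_n$ belongs to $\mathfrak P_0(\mathcal F_s,P)$. By Proposition 5 and (8),
$$\hat Y_s\wedge n-1/n\le y_s^{P_n}\le\hat Y_s\quad P\text{-a.s.} \tag{9}$$
Together, (8) and (9) prove the formula in (a). ∎

## 5. Path regularity

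Call $\tau$ *simple* if it is an $\mathbb F$-stopping time with finitely many values in $\mathbb D\cup\{\infty\}$. Put $\hat Y_\infty=y_\infty^P=\xi$, so that $y_\tau^P=E^P[Y_\tau^P\mid\mathcal F_\tau]$.

Say that two measures *coincide on $B$* if they agree on all measurable subsets of $B$. By Proposition 5, $y_s^P$ depends only on the conditional law given $\mathcal F_s$. Thus, for simple $\tau$,
$$\text{if $P,P'\in\mathfrak P_0$ coincide on $B\in\mathcal F_\tau$, then $y_\tau^P=y_\tau^{P'}$ a.s. on $B$.} \tag{10}$$

**Lemma 6 (pasting).** *Let $P\in\mathfrak P_0$, and let $\tau$ be simple with distinct finite values $s_1,\dots,s_k$. Let $B_i\in\mathcal F_{s_i}$ be contained in $\{\tau=s_i\}$. Suppose that $P_i\in\mathfrak P_0$ agrees with $P$ on the $\mathcal F_{s_i}$-measurable subsets of $B_i$. Then the measure that coincides with $P_i$ on each $B_i$, and with $P$ elsewhere, belongs to $\mathfrak P_0(\mathcal F_\tau,P)$.*

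*Proof.* Modify $P$ on one $B_i$ at a time. If $P'\in\mathfrak P_0$ is the current measure, the next one is $P'\otimes_{s_i}Q$, where $Q(\omega)=P_i^{s_i,\omega}$ on $B_i$ and $Q(\omega)=(P')^{s_i,\omega}$ elsewhere.

The set $\{\omega:Q(\omega)\notin\mathfrak P(s_i,\omega)\}$ lies in $\mathcal F_{s_i}^*$ by (A1). It is $P'$-null by (A2), applied to $P_i$ and to $P'$. So (A3) applies. Finally, if $G\in\mathcal F_\tau$, then $G\cap B_i\in\mathcal F_{s_i}$, so no step changes the probability of $G$. ∎

From now on, $c$ denotes a finite constant depending only on $\beta$, $\Phi$ and $\sup_{\mathfrak P_0}I_0$. For fixed $P\in\mathfrak P_0$ and $\sigma\le\tau$, put
$$m(\sigma,\tau)=E^P[1/e_\sigma-1/e_\tau].$$

**Lemma 7 (main estimate).** *Let $P\in\mathfrak P_0$ and let $\tau$ be simple. Then $E^P[e_\tau\hat Y_\tau^2]\le c$. For every stopping time $\sigma\le\tau$,*
$$E^P[\hat Y_\tau]\le\sup_{\bar P\in\mathfrak P_0(\mathcal F_\tau,P)}E^{\bar P}[Y_\sigma^{\bar P}]+c\sqrt{m(\sigma,\tau)}. \tag{11}$$
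*If $\sigma$ is also simple, then*
$$E^P[\hat Y_\tau]\le E^P[\hat Y_\sigma]+c\sqrt{m(\sigma,\tau)}. \tag{12}$$

*Proof.* On each set $\{\tau=s_i\}$, paste in the $n$-th measure from (9) for $s=s_i$. By Lemma 6 and (10), this gives $P_n\in\mathfrak P_0(\mathcal F_\tau,P)$ with $y_\tau^{P_n}\to\hat Y_\tau$ $P$-a.s. Jensen's inequality and Lemma 2 give
$$E^P[e_\tau|y_\tau^{P_n}|^2]\le E^{P_n}[e_\tau|Y_\tau^{P_n}|^2]\le c.$$
Fatou's lemma proves the first claim. Uniform integrability gives $E^P[\hat Y_\tau]=\lim_nE^{P_n}[Y_\tau^{P_n}]$.

Let $h^n$ be the driver of $Y^{P_n}$. Since $e$ is predictable, $e_\sigma$ and $e_\tau$ are $\mathcal F_\tau$-measurable. So $m(\sigma,\tau)$ may be computed under $P_n$. Optional sampling, (4) and Lemma 2 give
$$E^{P_n}[Y_\tau^{P_n}-Y_\sigma^{P_n}]=-E^{P_n}\int_\sigma^\tau h^n\,dA\le c\sqrt{m(\sigma,\tau)}.$$
This proves (11). If $\sigma$ is simple, (8) gives $E^{\bar P}[Y_\sigma^{\bar P}]\le E^{\bar P}[\hat Y_\sigma]=E^P[\hat Y_\sigma]$ for every $\bar P$ in (11). This proves (12). ∎

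### Proof of (b)

Fix $P\in\mathfrak P_0$, and use $\mathcal F_s$-measurable $P$-versions of $\hat Y_s$ for $s\in\mathbb D$. Let $F\subset\mathbb D$ be finite.

Apply Lemma 7 at the first $s\in F$ with $|\hat Y_s|>\ell$, where $\min\emptyset=\infty$. This gives
$$P\Big(\max_{s\in F}|\hat Y_s|>\ell\Big)\le c/\ell^2.$$

For rationals $x<x'$, put $\tau_0=0$ and
$$\sigma_k=\min\{s\in F:s\ge\tau_{k-1},\ \hat Y_s<x\},\qquad\tau_k=\min\{s\in F:s\ge\sigma_k,\ \hat Y_s>x'\}.$$
These times are simple. At most one upcrossing is begun and not completed, so
$$\sum_{k=1}^N(\hat Y_{\tau_k}-\hat Y_{\sigma_k})\ge N(x'-x)1_{\{\tau_N<\infty\}}-(\xi-x)^-.$$
The intervals $(\sigma_k,\tau_k]$ are disjoint, so $\sum_km(\sigma_k,\tau_k)\le1$. By (12) and Cauchy–Schwarz, the left side has expectation at most $c\sqrt N$. Therefore
$$P(\text{at least $N$ upcrossings of $[x,x']$ along $F$})\le\frac{c\sqrt N+E^P[(\xi-x)^-]}{N(x'-x)}.$$

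Both bounds are independent of $F$. Let $F\uparrow\mathbb D$, and then let $\ell,N\to\infty$. Let $\Omega_0$ be the set on which $(\hat Y_s)_{s\in\mathbb D}$ is bounded and upcrosses each rational interval finitely often. We have shown that $P(\Omega_0)=1$ for every $P\in\mathfrak P_0$. Thus $\Omega_0^c$ is polar.

On $\Omega_0$, define $V_t=\lim_{\mathbb D\ni s\downarrow\downarrow t}\hat Y_s$ for $t<\infty$. This path is càdlàg and has a limit at infinity. On $\Omega_0$ the sets $\mathfrak P(s,\omega)$, $s\in\mathbb D$, are nonempty, so (a) gives $V_t=\xi$ for $t\ge T$. Off $\Omega_0$, put $V_t=\xi1_{\{t\ge T\}}$. With $V_\infty=\xi$, the process $V$ has all the properties in (b). ∎

### Proof of (d)

Lemma 2 gives $v_s^2\le c_0I_s$. Let $\bar P\in\mathfrak P_0(\mathcal F_s,P)$. By (1) and (Q2), $e_s(\omega)I_s(\omega,\bar P^{s,\omega})$ is a.s. the conditional expectation in the definition of $R_s^P$. By Proposition 5, $e_s|y_s^{\bar P}|^2\le c_0R_s^P$ $P$-a.s. Then (9) gives $e_s\hat Y_s^2\le c_0R_s^P$.

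Moreover,
$$\sup_{t\le T}e_tV_t^2\le\sup_{s\in\mathbb D}e_s\hat Y_s^2+e_T\xi^2\quad P\text{-a.s.},$$
and $E^P[e_T\xi^2]\le\phi$. So (d) holds with constant $2c_0+1$. ∎

## 6. Aggregation and the supermartingale property

For a stopping time $\tau$, put $\tau_n=2^{-n}(\lfloor2^n\tau\rfloor+1)$ on $\{\tau<n\}$ and $\tau_n=\infty$ elsewhere. These times are simple, decrease to $\tau$, and satisfy $\mathcal F_{\tau+}\subset\mathcal F_{\tau_n}$. For every $P\in\mathfrak P_0$,
$$\hat Y_{\tau_n}\to V_\tau\quad\text{and}\quad y^P_{\tau_n}\to Y_\tau^P\quad\text{in }L^1(P),\qquad E^P[e_\tau V_\tau^2]\le c. \tag{13}$$
The statements about $V$ follow from (b) and the $L^2$ bound of Lemma 7. For the other limit, note that $E^P|y_{\tau_n}^P-Y_\tau^P|\le E^P|Y_{\tau_n}^P-Y_\tau^P|\to0$.

### Proof of (c)

For $P,\bar P\in\mathfrak P_0$, the filtration $\mathbb G_+$ is contained in the augmentation of $\mathbb F_+$ under $(P+\bar P)/2$. Hence $\mathfrak P_0(\mathcal F_{t+},P)=\mathfrak P_0(\mathcal G_{t+},P)$. It also follows that $V_\tau$ has an $\mathcal F_{\tau+}$-measurable version valid under both laws.

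By (8) and (13), $Y_\tau^{\bar P}\le V_\tau$ holds $\bar P$-a.s. If $\bar P\in\mathfrak P_0(\mathcal F_{\tau+},P)$, it therefore holds $P$-a.s.

Conversely, apply (11) to $\tau\le\tau_n$. It gives $P_n\in\mathfrak P_0(\mathcal F_{\tau_n},P)$ such that
$$E^P[Y_\tau^{P_n}]=E^{P_n}[Y_\tau^{P_n}]\ge E^P[\hat Y_{\tau_n}]-c\sqrt{m(\tau,\tau_n)}-1/n.$$
By (13) and the right-continuity of $e$, the right side tends to $E^P[V_\tau]$. Since $Y_\tau^{P_n}\le V_\tau$, we obtain
$$Y_\tau^{P_n}\to V_\tau\quad\text{in }L^1(P). \tag{14}$$
This proves (c). ∎

### Proof of (e)

Fix $P\in\mathfrak P_0$. Every $\mathbb G_+$-stopping time is $P$-a.s. equal to an $\mathbb F_+$-stopping time. We may therefore assume that $\sigma\le\tau\le T$ are $\mathbb F_+$-stopping times. The integrability of $V_\tau$ is in (13).

*Step 1: the inequality holds with $Y_\tau^{\bar P}$ in place of $V_\tau$.* Let $\bar P\in\mathfrak P_0(\mathcal F_{\tau+},P)$. A right-continuous adapted process stopped at $\tau$ is a local martingale under $P$ if and only if it is one under $\bar P$. Hence the two laws have the same characteristics up to $\tau$, and $f^P=f^{\bar P}$ a.e. on $(0,\tau]$.

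For the same reason, the martingale $M$ of the solution $Y^{\bar P}$, stopped at $\tau$, is a square-integrable $P$-martingale. It has the same integrands under $P$ as under $\bar P$, because after stopping (C1), (C3) and (C4) involve only $\mathcal F_{\tau+}$-measurable variables. So $Y^{\bar P}_{\cdot\wedge\tau}$ solves the BSDE under $P$ with horizon $\tau$. By uniqueness and (c),
$$\mathcal Y_\sigma^P(\tau,Y_\tau^{\bar P})=Y_\sigma^{\bar P}\le V_\sigma\quad P\text{-a.s.} \tag{15}$$

*Step 2: these terminal values approximate $V_\tau$ in norm.* Take $P_n$ as in (14) and put
$$B_n=\{Y_\tau^{P_n}>Y_\tau^P\}\in\mathcal F_{\tau+}.$$
This set is contained in $\{\tau<\infty\}$. Let $\bar P_n$ coincide with $P_n$ on $B_n$ and with $P$ elsewhere. The laws $P_n$ and $P$ already coincide on $\{\tau_n=\infty\}$. So Lemma 6, applied at $\tau_n$, shows that $\bar P_n\in\mathfrak P_0(\mathcal F_{\tau+},P)$.

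Apply (10) at $\tau_k$, on $B_n$ and on its complement, and let $k\to\infty$ using (13). This gives
$$\eta_n:=Y_\tau^{\bar P_n}=Y_\tau^{P_n}\vee Y_\tau^P\quad P\text{-a.s.}$$
Thus $Y_\tau^P\le\eta_n\le V_\tau$, and $\eta_n\to V_\tau$ in probability by (14). Both bounds have finite norm $\|\cdot\|_\tau$, and they are equal on $\{\tau=\infty\}$. Dominated convergence gives $\|\eta_n-V_\tau\|_\tau\to0$.

By Lemma 2, $\mathcal Y_\sigma^P(\tau,\eta_n)\to\mathcal Y_\sigma^P(\tau,V_\tau)$ in $L^2(P)$. Passing to the limit in (15) proves (e). ∎
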